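\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}

\title{Absence of Magnetic Saturation in the Kinetic-Exchange Model of (III,Mn)V Semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the kinetic-exchange model for (III,Mn)V semiconductors with classical Mn spins at uniformly random positions, in the thermodynamic limit and at arbitrary exchange coupling. We prove that the parallel state has an extensive number of unstable modes at every Fermi energy outside a discrete set. If the Fermi energy lies above the band edge of the host, {\em no magnetic field restores full alignment}. The spin-wave spectrum is then unbounded below, and the ground state has an extensive magnetization deficit in every field. The finite saturation field predicted for this model therefore does not exist. We also show that weak-field ground states cannot be made of up and down spins alone, even for ions on the cation lattice.
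\end{abstract}

\maketitle

A magnet with bounded, summable exchange constants can always be saturated. Once the Zeeman energy dominates the antiferromagnetic couplings acting on each moment, all moments line up. The situation is less clear when the exchange is carried by a Fermi sea. The couplings are then susceptibilities of that sea, and in a disordered sample they need not be bounded.

The question arises in Mn-doped III-V semiconductors, where holes couple randomly placed moments \cite{review} and the low-temperature magnetization depends on annealing \cite{anneal}. Schliemann and MacDonald \cite{SM} diagonalized the spin-wave matrix of the kinetic-exchange model in cells of 400 ions and found negative eigenvalues over a wide range of parameters. They identified the modulus of the lowest eigenvalue with the field needed for full alignment, and predicted a kink in the magnetization curve at that field. Schliemann \cite{S03} extended the calculations, found the instability to be generic in the realistic parameter range, and computed magnetization curves that saturate.

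Later work obtained reduced moments from spin-orbit anisotropy \cite{aniso}, and from oscillating or superexchange couplings in effective Heisenberg models \cite{heis}. The effect appears to be small in high-quality samples \cite{lowT}. These studies rely on finite-size numerics or on approximate spin interactions. We know of no proof of the instability in the full model, and of no earlier indication that it survives in strong fields.

In this Letter we prove both. The parallel state is unstable for any Mn density and any nonzero coupling, except possibly at a discrete set of Fermi energies below or at the host band edge. Above that edge it is unstable in every field. The reason is that a shell of Mn ions traps minority carriers but lets majority carriers escape. A trapped level close to the Fermi energy then makes the transverse susceptibility of a single ion arbitrarily large.

The use of rare regions goes back to Lifshitz and Griffiths \cite{rare}, and canting near frustrated bonds to Villain \cite{Villain}. The closest precedents for our field result are the enhancement of the critical field of superconductors by mesoscopic fluctuations \cite{Hc2} and the formation of local moments in disordered metals \cite{moments}. The logarithm that drives it is familiar from the Anderson impurity model \cite{Anderson}.

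We use the model of Ref.~\cite{SM}. Lengths are measured in units of the exchange range $a_0$, and energies in units of $\hbar^2/2ma_0^2$ from the band edge of the host. The carriers move in a cube of side $L$ with hard walls, with Hamiltonian
\begin{equation}
H=-\nabla^2-\sum_I u_I\,\vec\Omega_I\cdot\vec\sigma ,\qquad
u_I(\vec r\,)=u(\vec r-\vec R_I),\qquad u(\vec r\,)=g\,e^{-r^2/2}.
\label{model}
\end{equation}
Here $g>0$ is $S|J_{pd}|/[2(2\pi a_0^2)^{3/2}]$ in these units. The sign of $J_{pd}$ is immaterial, since time reversal of the carriers changes it. The $\vec\Omega_I$ are unit vectors, and the $\vec R_I$ are the points of a Poisson process of density $N>0$ that lie in the cube. We write $V=\sum_Iu_I$. As in Refs.~\cite{SM,S03}, the field acts on the Mn spins only, and Coulomb and spin-orbit interactions are omitted. With $h=g_L\mu_BSB\ge0$ and a carrier density matrix $0\le\gamma\le1$, the energy is
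\begin{equation}
\Tr(H\gamma)-h\sum_I\Omega^z_I .
\label{energy}
\end{equation}
A ground state minimizes (\ref{energy}) at fixed carrier number, or the corresponding grand potential at fixed chemical potential. In both cases $\gamma$ is a Fermi sea of $H$, whose Fermi energy we call $\mu_L$.

We first define the stability matrix. Consider a collinear state $\vec\Omega_I=s_I\hat z$ with $s_I=\pm1$; the {\em parallel} state has all $s_I=1$. The Hamiltonian splits into $H_{\uparrow,\downarrow}=-\nabla^2\mp\sum_Is_Iu_I$. Rotating spin $I$ about $\hat y$ by the angle $\theta x_I$ changes the carrier energy at second order by $\theta^2\,x\cdot Mx/2$, where
\begin{align}
x\cdot Mx&=\int U(\rho_\uparrow-\rho_\downarrow)\,d^3r-2\chi(W,W),\qquad
U=\sum_Is_Ix_I^2u_I,\quad W=\sum_Is_Ix_Iu_I,\label{M}\\
\chi(f,f')&=\iint\frac{n_F(E)-n_F(E')}{E'-E}\,
\Tr\big[f\,dP_\uparrow(E)\,f'\,dP_\downarrow(E')\big].\label{chi}
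\end{align}
The $\rho_\sigma$ are the carrier densities, the $P_\sigma$ are the spectral measures of $H_\sigma$, and $n_F$ is the zero-temperature Fermi function. Every contribution to $\chi(W,W)$ is nonnegative. For the parallel state, $M/S$ is the spin-wave matrix of Ref.~\cite{SM}, and the field replaces $M$ by $M+h$. If a denominator vanishes we allow $x\cdot Mx=-\infty$, and count eigenvalues below $-h$ by the dimension of a subspace on which $M+h$ is negative.

Let $e_1\le0$ be the bottom of the spectrum of $-\nabla^2-u$. Our results hold for all $g>0$ and $N>0$.

\medskip\noindent{\bf Theorem 1.} {\em There is a set ${\cal E}$ of energies, with no finite accumulation point, with the following property. For every compact interval ${\cal I}$ disjoint from ${\cal E}$ there are $h_0,c>0$ such that, almost surely for all large $L$, and for $h\le h_0$:

(a) If the parallel state has $\mu_L\in{\cal I}$, then $M$ has at least $cL^3$ eigenvalues below $-h_0$.

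(b) In every ground state with $\mu_L\in{\cal I}$, $|\sum_I\vec\Omega_I|$ falls short of the number of ions by at least $cL^3$.

(c) If ${\cal I}\subset(e_1,\infty)$, every such ground state contains at least $cL^3$ disjoint pairs of spins with $|\vec\Omega_I\times\vec\Omega_J|\ge c$.

For ${\cal I}\subset(e_1,\infty)$ the same holds, after adding a discrete set to ${\cal E}$, when the ions occupy the sites of an fcc lattice independently with a probability strictly between 0 and 1.}

\medskip\noindent{\bf Theorem 2.} {\em For every compact interval ${\cal I}\subset(0,\infty)$ and every field $h$ there is $c>0$ such that, almost surely for all large $L$:

(a) If the parallel state has $\mu_L\in{\cal I}$, then $M$ has at least $cL^3$ eigenvalues, and at least $cL^3$ diagonal elements, below $-h$.

(b) Every ground state with $\mu_L\in{\cal I}$ has $\sum_I(1-\Omega_I^z)\ge cL^3$.}

\medskip
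To prove these statements we show that an instability of a finite cluster in an empty host is inherited by the random system. This requires control of the carrier density that does not depend on distant ions or spins. Below, $C$ and $c$ denote positive constants whose values may change from line to line.

\medskip\noindent{\bf Lemma 1.} {\em Let $\gamma$ be a Fermi sea in the box, with Fermi energy $\mu$ and density $\rho$, for a Hermitian matrix potential of norm at most $V(\vec r\,)$. Let $Q$ be a unit cube and $Q^*$ the concentric cube of side 3. Then, with a universal $C$,}
\begin{equation}
\int_Q\rho\le C\,\Gamma^{3/2},\qquad \Gamma=1+|\mu|+\sup_{Q^*}V .
\label{dens}
\end{equation}

{\em Proof.} Let $\zeta$ be a smooth real cutoff function. Multiply the Schr\"odinger equation of each occupied state $\psi$ by $\zeta^2\psi^\dagger$, integrate and sum. This gives
\begin{equation}
\Tr(-\nabla^2\,\zeta\gamma\zeta)\le\int\big[(\mu+V)\zeta^2+|\nabla\zeta|^2\big]\rho .
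\label{kin}
\end{equation}
Let $n_j$ be the number of carriers in the concentric cube $Q_j$ of side $3-2^{1-j}$. Choose $0\le\zeta\le1$ equal to 1 on $Q_j$ and supported in $Q_{j+1}$, with $|\nabla\zeta|\le C2^j$. We have $0\le\zeta\gamma\zeta\le1$, and the $k$th Dirichlet eigenvalue of $Q^*$ is at least $ck^{2/3}$. The left side of (\ref{kin}) is therefore at least $cn_j^{5/3}$, so that $n_j\le(C4^j\Gamma n_{j+1})^{3/5}$. The $n_j$ are bounded and $\sum_{j\ge1}(3/5)^j=3/2$, so iteration gives (\ref{dens}). $\square$

\medskip
A {\em template} is a finite list of positions $\vec Y_J$, possibly repeated, with signs $s_J$, in otherwise empty infinite space. At a given Fermi energy $\mu$, Eqs.~(\ref{M}) and (\ref{chi}) define its matrix $M^Y$. A sample contains an {\em $\epsilon$-copy} of the template at $\vec r_0$ if three conditions hold:
\begin{itemize}
\item there are distinct ions with $|\vec R_J-\vec r_0-\vec Y_J|\le\epsilon$;
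\item the other ions satisfy $\sum_Ie^{-|\vec R_I-\vec r_0|}\le\epsilon$;
\item $\vec r_0$ is at least $1/\epsilon$ from the walls.
\end{itemize}

\noindent{\bf Lemma 2.} {\em Suppose that $\mu$ is not an eigenvalue of the template Hamiltonian, and that $x\cdot M^Yx+h|x|^2<0$ for some $x$. Suppose also that $h=0$ or all $s_J=1$. Then there are $\epsilon,\eta>0$ such that the following holds whenever $|\mu_L-\mu|\le\epsilon$.

(i) If the spins of an $\epsilon$-copy satisfy $|\vec\Omega_J-s_J\hat z|\le\epsilon$, the energy can be lowered by $\eta$ at fixed carrier number, whatever the directions of the other spins.

(ii) Let all $s_J=1$, and consider $\epsilon$-copies centered on a cubic grid of sufficiently large spacing. In the parallel state, $M+h$ is negative on the span of the corresponding translates of $x$.}

{\em Proof.} Let $X$ be an anti-Hermitian operator of finite rank, built from smooth spinors of compact support. Rotate the template spins by $\theta x_J$, which gives a Hamiltonian $H(\theta)$, and replace $\gamma$ by $e^{\theta X}\gamma e^{-\theta X}$. The carrier energy changes by
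\begin{equation}
\Tr\big\{[H(\theta)-H]\gamma\big\}+\Tr\big\{[e^{-\theta X}H(\theta)e^{\theta X}-H(\theta)]\gamma\big\}.
\label{change}
\end{equation}
For the template itself, $\gamma$ is the projection $P$ onto energies below $\mu$. The term linear in $\theta$ vanishes, and with $A=-W\sigma_x$ the coefficient of $\theta^2$ is
\begin{equation}
q(x,X)=\tfrac12\Tr(U\sigma_z\gamma)+\Tr([A,X]\gamma)+\tfrac12\Tr([[H,X],X]\gamma).
\label{q}
\end{equation}
Put $Z=(1-P)XP$. In the Hilbert--Schmidt scalar product, the last two terms equal
\[
2\,{\rm Re}\langle Z,(1-P)AP\rangle+\langle Z,HZ-ZH\rangle .
\]
Their infimum over $Z$ is $-\chi(W,W)$. It can be approached with finite-rank $Z$ of bounded energy. It can then be approached with our operators $X$, because smooth spinors of compact support form a core for $H$. Thus $\inf_Xq=x\cdot M^Yx/2$. We fix $X$ with $q+h|x|^2/2<0$, and then a small $\theta$ for which the sum of (\ref{change}) and the Zeeman cost is negative.

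Now take any sequence of samples as in (i) with $\epsilon\to0$, and put $\vec r_0$ at the origin. Call their Hamiltonians and Fermi seas $H_n$ and $\gamma_n$, extended by zero outside the box. The ions outside the copy produce a potential of norm at most $C\epsilon e^{r}$. Hence $H_n\varphi\to H\varphi$ for smooth $\varphi$ of compact support, and for nonreal $z$,
\[
(H_n-z)^{-1}(H-z)\varphi-\varphi=(H_n-z)^{-1}(H-H_n)\varphi\to0 .
\]
The vectors $(H-z)\varphi$ are dense, so the resolvents converge strongly. So do bounded continuous functions of $H_n$. Since $\mu$ is not an eigenvalue of $H$, bracketing the Fermi function between continuous functions shows that $\gamma_n\to P$ weakly.

The second trace in (\ref{change}) contains an operator of finite rank that converges in trace norm, so this trace converges. For the first trace, (\ref{dens}) and (\ref{kin}) bound the trace and the kinetic energy of $\zeta\gamma_n\zeta$ uniformly in $n$. Its weight outside the lowest $k$ Dirichlet modes of a cube containing the support of $\zeta$ is therefore $O(k^{-2/3})$. Weak convergence then implies $\zeta\gamma_n\zeta\to\zeta P\zeta$ in trace norm. In particular, $P$ also obeys (\ref{dens}). The region outside the cutoff is uniformly negligible, because $H_n(\theta)-H_n$ decays like a Gaussian, while (\ref{dens}) allows the density to grow at most like $e^{3r/2}$.

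The energy change thus converges to a fixed negative number along every such sequence. This proves (i).

For (ii), the same convergence applies to (\ref{q}). We may therefore assume $q(x^\nu,X^\nu)+h|x|^2/2\le-\eta$ for each copy $\nu$, where $x^\nu$ and $X^\nu$ are the translates of $x$ and $X$. Insert $\sum_\nu t_\nu x^\nu$ and $\sum_\nu t_\nu X^\nu$, with real $t_\nu$, into (\ref{q}). The first term has no cross terms. Neither has the third, since $H$ is local and the $X^\nu$ have disjoint supports. The cross terms of the second are bounded by $Ce^{-|\vec r_\nu-\vec r_{\nu'}|}|t_\nu t_{\nu'}|$. For large grid spacing they sum to at most $(\eta/2)\sum_\nu t_\nu^2$. Finally, $x\cdot Mx/2\le q(x,X)$ for all $x$ and $X$ in the sample as well. $\square$

\medskip
Copies of any template occur with positive density. To see this, choose a ball containing the template in its interior, so large that the mean of $\sum_Ie^{-R_I}$ over the ions outside it is at most $\epsilon/2$. With probability at least $1/2$ this sum is at most $\epsilon$. Independently, and with positive probability, the ball contains the required ions and no others. By the ergodic theorem, {\em almost surely a positive fraction of the points of any fixed cubic grid carry an $\epsilon$-copy}. The same argument applies to lattice templates on the randomly occupied lattice, with a commensurate grid. It remains to find unstable templates.

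For weak fields we use an equilateral triangle of large side $D$. Each vertex $j$ carries $p$ coincident ions with a common sign $s_j$, and we write their potential as $v_j=b_j^2$. For a vertex at the origin, $b^2=pu$. Let $x_j$ be the common tilt at vertex $j$, and put $\chi_{ij}=\chi(v_i,v_j)$. The identity $H_\downarrow-H_\uparrow=2\sum_is_iv_i$ gives the sum rule $\int v_j(\rho_\uparrow-\rho_\downarrow)=2\sum_is_i\chi_{ij}$. Hence
\begin{equation}
x\cdot M^Yx=2\sum_{i<j}s_is_j\chi_{ij}(x_i-x_j)^2,\qquad
\chi_{ij}=-\frac1{2\pi i}\oint\Tr\big[v_iG_\uparrow(z)v_jG_\downarrow(z)\big]dz .
\label{tri}
\end{equation}
Here $G_\sigma=(H_\sigma-z)^{-1}$, and the contour runs counterclockwise around the occupied spectrum. The second formula follows from (\ref{chi}) by residues and is the usual expression for exchange constants \cite{LKAG}. For $\mu>0$ the contour crosses the continuum at $\mu$. This is harmless, because potentials with Gaussian decay have no positive eigenvalues and their weighted resolvents are continuous up to the positive axis \cite{RS}.

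Write $z=k^2$ with $\kappa={\rm Im}\,k\ge0$, and let $G_0$ have kernel $e^{ik|\vec r-\vec r\,'|}/4\pi|\vec r-\vec r\,'|$. For a single vertex define
\[
{\cal B}=bG_0b,\qquad T_\pm=(1\mp{\cal B})^{-1},\qquad f_{\hat n}=b\,e^{ik\hat n\cdot\vec r}.
\]
The multiple-scattering series for $b_iG_\uparrow b_j$ with $i\ne j$ begins with $T_{s_i}(b_iG_0b_j)T_{s_j}$. For $G_\downarrow$ the signs are reversed. Let $\hat n$ point from vertex $j$ to vertex $i$, and use coordinates centered on each vertex. Expanding the distance, we find that $b_iG_0b_j$ has the kernel
\[
\frac{e^{ikD}}{4\pi D}\big[f_{\hat n}(\vec r\,)f_{-\hat n}(\vec r\,')+O(1/D)\big].
\]
The error is in Hilbert--Schmidt norm and is uniform for bounded $k$. On the contours used below $T_-$ is bounded. With $\tau=1+\|T_+\|$, and provided $\tau^3e^{-\kappa D}$ is bounded, we obtain
\begin{equation}
\Tr[v_iG_\uparrow v_jG_\downarrow]=\frac{e^{2ikD}}{(4\pi D)^2}\big[a(k)^2+O(\tau^2/D)\big],\qquad
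a(k)=\int f_{\hat n}\,T_+T_-f_{\hat n}\,d^3r .
\label{far}
\end{equation}
The error includes all higher terms of the series. The leading term is independent of the signs and, by spherical symmetry, of $\hat n$. By the analytic Fredholm theorem, $a(k)$ is meromorphic in the whole $k$ plane. It does not vanish identically, since $T_+T_-=(1-{\cal B}^2)^{-1}$ is positive and $f_{\hat n}$ is real for large imaginary $k$.

Suppose first that $\mu=k_F^2>0$. We take $p=1$ and put into ${\cal E}$ the discrete set of energies with $a(k_F)=0$. Choose a rectangular contour with one side on ${\rm Re}\,z=\mu$; on it $\tau$ is bounded. Only the neighborhood of $\mu$ contributes more than an exponentially small amount. There $z=\mu+iy$ and $k=k_F+iy/2k_F+O(y^2)$ for $y>0$, and the lower half of the contour follows by complex conjugation. This gives
\begin{equation}
\chi_{ij}=-\frac{k_F}{16\pi^3D^3}\,{\rm Re}\big[a(k_F)^2e^{2ik_FD}\big]+O(D^{-4}),
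\label{rkky}
\end{equation}
the RKKY form with the exact scattering amplitude. We choose a large $D$ for which the bracket is real and positive.

The fcc lattice contains equilateral triangles whose side is any multiple of the nearest-neighbor distance $a_{\rm nn}$. If $2k_Fa_{\rm nn}$ is not a multiple of $\pi$, the real part in (\ref{rkky}) has mean zero and positive mean square along these multiples. It therefore exceeds a positive constant for arbitrarily large $D$, which is all we need.

Suppose next that $\mu\le0$. Let $p$ be the smallest integer for which $-\nabla^2-pu$ has a level below $\mu$; thus $p=1$ if $\mu>e_1$. We put $\mu$ into ${\cal E}$ if $1-{\cal B}$ is singular at $z=\mu$. A bounded energy interval involves finitely many $p$, and hence contains finitely many such points.

Let $e_*=-\kappa_*^2$ be the highest level below $\mu$, with real orthonormal eigenfunctions $\psi_m$. We have $T_+=1+b(-\nabla^2-b^2-z)^{-1}b$. At $z=e_*$ we also have ${\cal B}b\psi_m=b\psi_m$, so that $T_-b\psi_m=b\psi_m/2$. Consequently
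\[
a=\frac{\alpha}{e_*-z}+O(1),\qquad
\alpha=\frac12\sum_m\Big(\int b^2\psi_m\,e^{-\kappa_*\hat n\cdot\vec r}\,d^3r\Big)^2 .
\]
The integrals are the far-field amplitudes of the $\psi_m$. A nonzero decaying solution of the radial equation is asymptotic to a nonzero multiple of $e^{-\kappa_*r}/r$. Moreover, the spherical harmonics of a given degree have no common zero. Thus $\alpha>0$.

For large $D$, the scattering series converges on the real axis between $e_*+1/D$ and $\mu$, so the triangle has no level there. For the same reason it has none between $e_*-1/D$ and any fixed energy below $e_*$ that lies above the deeper levels. We can therefore use the circle $|z-e_*|=1/D$, together with a fixed contour in ${\rm Re}\,z<e_*$ around the deeper levels. The fixed contour has $\kappa>\kappa_*$ and is exponentially subleading. On the circle $\tau=O(D)$, and the double pole in (\ref{far}) gives
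\begin{equation}
\chi_{ij}=-\frac{\alpha^2e^{-2\kappa_*D}}{16\pi^2\kappa_*D}\,\big[1+O(1/D)\big].
\label{super}
\end{equation}
This is superexchange between filled levels.

In both cases the three couplings equal a common antiferromagnetic value $\bar\chi<0$, up to a small relative error, for every choice of signs. Two of the three signs must agree, say $s_1=s_2$. For $x=(1,-1,0)$, Eq.~(\ref{tri}) then gives
\begin{equation}
x\cdot M^Yx=2\bar\chi\,[4+2s_1s_3+o(1)]<0 .
\label{neg}
\end{equation}
{\em All eight collinear states of the triangle are therefore unstable.}

We now turn to strong fields, and fix $\mu>0$. The template consists of one ion at the origin, labeled 0, and $K$ ions on a sphere of radius $R$, with all spins parallel. We will show that a suitable $R\in[\ln K,2\ln K]$ gives
\begin{equation}
M^Y_{00}\le C-K^{1/4-o(1)}\qquad(K\to\infty).
\label{goal}
\end{equation}
Put $d=2\sqrt{\ln K}$ and $\delta=\exp(-K^{1/4})$. The symbol $\Lambda$ will denote any bound of the form $Ce^{Cd}$, so that $\Lambda=K^{o(1)}$.

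The first term of (\ref{M}) stays bounded. For large $K$ we have $V\le2g$ in the ball $r\le R/2$, and $V\le(K+1)g$ everywhere. Lemma 1 therefore gives
\begin{equation}
\int u(\rho_\uparrow-\rho_\downarrow)\,d^3r\le C+CK^{3/2}e^{-R^2/10}\le C .
\label{first}
\end{equation}
We need a lower bound on $\chi(u,u)$.

To make the shell almost spherical, we place the $K$ ions on a spherical $t$-design. This is a set of points whose average reproduces the spherical average of every polynomial of degree at most $t$. Designs with $K$ points exist for $t=\lfloor c\sqrt K\rfloor$ \cite{BRV}. The spherical average of the shell potential is
\begin{equation}
v(r)=\frac{Kg}{2rR}\Big[e^{-(r-R)^2/2}-e^{-(r+R)^2/2}\Big]\le Kg\,e^{-(r-R)^2/2}.
\label{v}
\end{equation}
Expand the factor $e^{\vec r\cdot\vec R_I}$ of each Gaussian to order $t$. The Taylor remainder gives, for large $K$,
\begin{equation}
\sup|V-u-v|\le2Kg\sup_r\frac{e^{-(r-R)^2/2}(rR)^{t+1}}{(t+1)!}
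\le2Kg\Big[\frac{eR(R+\sqrt{t+1})}{t+1}\Big]^{t+1}\le\delta^4 .
\label{design}
\end{equation}

We first work with the spherical potential $u+v$. Let $\phi_{\uparrow,\downarrow}$ be the solutions of
\begin{equation}
\phi''=\big[l(l+1)/r^2\mp(u+v)-E\big]\phi,\qquad \phi\sim r^{l+1}\quad(r\to0).
\label{radial}
\end{equation}
To choose $l$, set $v=0$ and $E=\mu$, and consider $F=\int_0^\infty u\,\phi_\uparrow\phi_\downarrow\,dr$. The Wronskian of the two solutions has derivative $\pm2u\phi_\uparrow\phi_\downarrow$. Hence $F$ is a nonzero multiple of the sine of the difference of the two phase shifts. The phase shift is positive for the attractive potential and negative for the repulsive one, and both tend to zero as $l\to\infty$ \cite{Calogero}. We can therefore fix an $l$, independent of $K$, with $F\ne0$.

Outside the wall region $|r-R|\le d$, the integral of $v$ is $O(1/K)$. For $r\ge1$ outside this region, Eq.~(\ref{radial}) is an integrable perturbation of $\phi''=-E\phi$. Thus, for $E$ near $\mu$, both solutions and their derivatives are uniformly bounded on $[0,R-d]$. They converge locally to the single-ion solutions as $K\to\infty$ and $E\to\mu$. Inside the wall region, with $s=r-R$, Eq.~(\ref{v}) gives
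\begin{equation}
(\ln v)'=-s+O(1/R),\qquad(\ln v)''=O(1),\qquad v\ge cK/R^2\ \ \text{for }|s|\le2 .
\label{vprop}
\end{equation}

We tune $R$ so that a minority level lies at $E_0=\mu-2\delta$. Impose $\phi_\downarrow(R)=0$. The number of eigenvalues below $E_0$ is then $(1+o(1))\sqrt\mu R/\pi$. The upper bound holds because the potential is nonnegative. The lower bound holds because the potential tends to zero on $[\epsilon R,(1-\epsilon)R]$ for every fixed $\epsilon>0$. The count is therefore larger at $R=2\ln K$ than at $R=\ln K$. By continuity, some intermediate $R$ has an eigenvalue exactly at $E_0$, and we fix this $R$.

Let $r_*$ be the first point of the wall region at which $v=\mu$. On $[R-d,r_*]$ the coefficient in (\ref{radial}) is bounded, so $|\phi_\downarrow|\le\Lambda$ by Gr\"onwall's inequality. On $[r_*,R]$ the coefficient is positive by (\ref{vprop}). There $|\phi_\downarrow|$ is convex and vanishes at $R$, so it decreases. On $[R-2,R]$ the coefficient exceeds $cK/R^2$. Comparison with an exponential, together with convexity, then gives
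\[
|\phi_\downarrow|+|\phi_\downarrow'|\le\Lambda e^{-c\sqrt K/R}\qquad\text{on }[R-1,R].
\]
Cut $\phi_\downarrow$ off smoothly on this last interval. The resulting function has norm between $c$ and $\Lambda$. Multiplying it by $Y_{l0}/r$ and normalizing gives a state $\psi$. By (\ref{design}), this state satisfies
\begin{equation}
\|(H_\downarrow-E_0)\psi\|\le\delta^3
\label{quasi}
\end{equation}
for the true, nonspherical $H_\downarrow$.

Majority carriers see a deep well instead of a barrier. We bound its effect by the Liouville--Green transformation \cite{Olver}. Put $\Phi=E+v$, $y_1=\Phi^{1/4}\phi_\uparrow$ and $y_2=\Phi^{-1/2}y_1'$. Equation (\ref{radial}) becomes
\[
y_1'=\Phi^{1/2}y_2,\qquad y_2'=-\Phi^{1/2}y_1+\beta y_1,\qquad
\beta=\Phi^{-1/2}\big[l(l+1)/r^2-u\big]-\Phi^{-1/4}(\Phi^{-1/4})''.
\]
Hence $|[\ln(y_1^2+y_2^2)]'|\le|\beta|$. By (\ref{vprop}), $|\beta|\le C+C(1+s^2)v\Phi^{-3/2}$ in the wall region. This is bounded for $|s|\le1$. For $1\le|s|\le d$, the function $v$ is monotone on each side and $(1+s^2)v\le4d|v'|$. Since $\int|v'|\Phi^{-3/2}dr\le2/\sqrt E$ on each side,
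\[
\int_{R-d}^{R+d}|\beta|\,dr\le Cd .
\]
At both ends of the wall region, $y_1^2+y_2^2$ is comparable to $\phi_\uparrow^2+\phi_\uparrow'^2$. It follows that $|\phi_\uparrow|\le\Lambda$ everywhere, and that its amplitude ${\cal A}(E)$ at infinity is at most $\Lambda$.

The continuum states of this partial wave carry the spectral measure $dE/\pi\sqrt E{\cal A}^2$. For $\mu\le E\le\mu+\sqrt\delta$, the overlap of $\phi_\uparrow$ with $u$ times the cut-off $\phi_\downarrow$ is $F+o(1)$. This follows from dominated convergence on $[0,R-d]$, and from $\Lambda e^{-(R-d)^2/2}\to0$ beyond. Thus {\em the spectral density of $u\psi$ for the spherical majority Hamiltonian is at least $1/\Lambda$ on $[\mu,\mu+\sqrt\delta\,]$.}

We now return to the true Hamiltonian. Let $\Pi$ project onto the occupied minority states with $|H_\downarrow-E_0|\le\delta$. By (\ref{quasi}), $\|\psi-\Pi\psi\|\le\delta^2$. Choose a smooth function $w$, supported in $[\mu,\mu+1]$, with
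\[
0\le w(E)\le\frac1{E-\mu+3\delta},\qquad|w^{(j)}|\le C\delta^{-1-j}\quad(j\le2),
\]
and with equality in the first upper bound on $[\mu+\delta,\mu+\sqrt\delta\,]$. Keeping only part of the nonnegative integral (\ref{chi}), we get
\[
\chi(u,u)\ge\Tr[\Pi\,u\,w(H_\uparrow)\,u\,\Pi]\ge\langle u\Pi\psi,\,w(H_\uparrow)\,u\Pi\psi\rangle .
\]
Replacing $\Pi\psi$ by $\psi$ costs $O(\delta)$. Replacing $H_\uparrow$ by its spherical version $\bar H_\uparrow$ also costs $O(\delta)$. Indeed, the Fourier representation of $w$ gives
\[
\|w(H_\uparrow)-w(\bar H_\uparrow)\|\le C\big(\|w'\|_2+\|w''\|_2\big)\,\|H_\uparrow-\bar H_\uparrow\|\le C\delta^{-3}\,\delta^4 .
\]
We conclude that
\begin{equation}
\chi(u,u)\ge\frac1\Lambda\int_\delta^{\sqrt\delta}\frac{d\xi}{\xi+3\delta}-O(\delta)\ge K^{1/4-o(1)} .
\label{log}
\end{equation}
Together with (\ref{first}), this proves (\ref{goal}).

We can now pass from templates to the random system and its ground states. For Theorem 2, fix $h$ and $\mu>0$, and choose $K$ so large that $M^Y_{00}<-h$. The template has no positive eigenvalue \cite{RS}, so Lemma 2 applies with $x$ supported on the central ion. It gives an interval of Fermi energies around $\mu$ in which this template works. Finitely many such intervals cover ${\cal I}$, and each of the corresponding templates has at least $cL^3$ disjoint copies on a coarse grid. Part (ii) of Lemma 2 gives statement (a). By part (i), in a ground state every copy of the relevant template contains a spin with $|\vec\Omega_J-\hat z|>\epsilon$. Such a spin has $1-\Omega_J^z>\epsilon^2/2$, which gives (b).

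For Theorem 1 we cover ${\cal I}$ in the same way, using triangles. Statement (a) follows from (\ref{neg}) and Lemma 2(ii) for small $h_0$. At $h=0$ the energy is invariant under global spin rotations, so Lemma 2(i) holds with $\hat z$ replaced by any unit vector $\hat e$. A weak field changes the energy gain by at most $6ph$, which is less than $\eta$ for small $h_0$. Hence no copy in a ground state has all its spins within $\epsilon$ of a common direction $\hat e$. Taking $\hat e$ along the total moment gives (b).

If $\mu>e_1$, then $p=1$, and we apply Lemma 2(i) to all eight sign patterns. The three spins of a copy then cannot all lie within $\epsilon$ of $\pm\vec\Omega_1$, which gives (c). Triangles with $p=1$ fit on the fcc lattice, so the lattice statement follows as well. This completes both proofs.

The parameters of Ref.~\cite{SM} are covered by Theorem 2, whatever the spin configuration. They are $N=1\,{\rm nm}^{-3}$, carrier density $n=0.15\,{\rm nm}^{-3}$, $m=0.5m_{el}$, $S=5/2$, $J_{pd}=0.05\,{\rm eV\,nm^3}$ and $a_0=0.4\,$nm. We use the Cwikel--Lieb--Rozenblum bound for matrix potentials \cite{HKRV}: $-\nabla^2-{\cal V}$ has at most $(7.552/6\pi^2)\int{\rm tr}\,{\cal V}_+^{3/2}$ negative levels. With $\hbar^2/2m=1$, the Poisson moments are
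\[
\langle V\rangle\approx0.820\,{\rm nm}^{-2},\qquad
\langle V^2\rangle=\langle V\rangle^2\Big[1+\frac1{N(4\pi a_0^2)^{3/2}}\Big]\approx0.909\,{\rm nm}^{-4}.
\]
Hence $\langle V^{3/2}\rangle\le(\langle V\rangle\langle V^2\rangle)^{1/2}<0.87\,{\rm nm}^{-3}$. For a sufficiently small $\mu_1>0$ and large $L$, the density of levels below $\mu_1$ is then less than $0.12\,{\rm nm}^{-3}<n$. Thus $\mu_L\ge\mu_1$. Also, $\mu_L$ is bounded above, by Dirichlet bracketing on the positive fraction of unit cubes in which $V\le C$. At these parameters the lowest spin-wave energy therefore tends to $-\infty$ as $L\to\infty$, and no field saturates the ground state.

Some hypothesis is needed in Theorem 2. If $V$ is bounded, as it is on the lattice, and the chemical potential is fixed at $\mu<0$, then a finite field does saturate the system. To see this, write $\vec B=\sum_Iu_I\vec\Omega_I$ and $\tilde V=V-B_z=\sum_Iu_I(1-\Omega^z_I)$. Since $|\vec B|\le V$, we have $B_\perp^2\le2V\tilde V$. The Cauchy--Schwarz inequality for the spin-flip term then gives
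\[
H-\mu\ge\big(-\nabla^2-V-\mu-2V\tilde V/|\mu|\big)\oplus\big(-\nabla^2-\tilde V\big).
\]
By the variational principle and Lemma 1, the first block has a grand potential at most $C\sum_I(1-\Omega_I^z)$ below that of the parallel state. By the Lieb--Thirring inequality \cite{LT}, the negative levels of the second block sum to at least $-C\int\tilde V^{5/2}\ge-C'\sum_I(1-\Omega_I^z)$. For $h>C+C'$ the parallel state is thus the only ground state.

Our results change two parts of the picture in Refs.~\cite{SM,S03}. First, when the Fermi energy is above the host band edge, the saturation field is an effect of finite cell size, and the infinite system has no kink marking full alignment. Second, the instability need not be collective. Besides the extended modes found numerically, a positive density of single spins is unstable in any given field.

The theorems have definite limits. They give no explicit value for $c$, and the shells are so rare that the strong-field deficit they force is far too small to measure. They are therefore compatible with nearly full moments in good samples \cite{lowT}, and with a rounded knee near the field estimated in Ref.~\cite{SM}. We have not proved that the zero-field magnetization is nonzero, nor treated quantum spins. Finally, Theorem 2 uses the arbitrarily dense clusters that uniformly random positions allow. Whether the saturation field is also infinite for ions on the cation lattice at $\mu>0$ remains open.

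\end{document}
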